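\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\def\FF{\mathbb F}
\def\GL{\mathrm{GL}} \def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}} \def\PSL{\mathrm{PSL}}
\def\PGaL{\mathrm{P\Gamma L}} \def\Sym{\mathrm{Sym}} \def\tr{\mathrm{tr}}
\def\M{\mathcal M} \def\Orb{\mathcal O}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Intersecting subsets in linear groups acting on subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SL(n,q)\le G\le\GL(n,q)$, and let $S$ be a subset of $G$ in which any two
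elements send some $k$-subspace of $\FF_q^n$ to the same image. For
$G=\GL(n,q)$ and $n$ sufficiently large in terms of $k$, Ernst and Schmidt
(2023) proved that $S$ is no larger than the stabilizer of a $k$-subspace. They
conjectured that equality holds only for cosets of stabilizers of subspaces of
dimension $k$ or $n-k$. The case $k=1$ is a theorem of Spiga (2019). We prove
the conjecture. In fact we obtain both the bound and the description of the
extremal sets for every $G$ as above, every $q$, and all $n$ and $k$ with
$2\le k\le n-2$, together with the cross-intersecting version. It follows that,
in this range, every collineation group which is transitive on $k$-subspaces has
the Erd\H{o}s-Ko-Rado property.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting transitively on a set $\Omega$. An element of
$G$ without fixed points in $\Omega$ is a \emph{derangement}.

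\begin{definition}
Two subsets $S,S'$ of $G$ are \emph{cross-intersecting} if no element $g^{-1}h$
with $g\in S$ and $h\in S'$ is a derangement. If this holds with $S'=S$, then
$S$ is an \emph{intersecting subset}.
\end{definition}

Each coset of a stabilizer $G_\omega$ is intersecting. If there is no larger
intersecting subset, the action is said to have the \emph{EKR property}, after
Erd\H{o}s, Ko and Rado; see \cite{GM}. All $2$-transitive groups have this
property \cite{MST}. On the other hand, Li, Pantangi, Song and Xie \cite{LPSX}
showed that in a primitive group the ratio $|S|/|G_\omega|$ is unbounded, even
for $G=\PSL(2,q)$. So the primitive actions have to be examined family by
family.

This paper deals with linear groups acting on the set $\Omega_k$ of
$k$-dimensional subspaces of $V=\FF_q^n$. A matrix is conjugate to its
transpose, so it fixes a $k$-subspace if and only if it fixes an
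$(n-k)$-subspace. There are therefore two obvious kinds of intersecting subsets
of size $|G|/|\Omega_k|$.

\begin{definition}
Let $\SL(n,q)\le G\le\GL(n,q)$ act on $\Omega_k$. An intersecting subset is
\emph{canonical} if it equals $\{g\in G\mid gW=W'\}$ for subspaces $W,W'$ with
$\dim W=\dim W'\in\{k,n-k\}$.
\end{definition}

For $G=\GL(n,q)$ and $k=1$, the EKR property follows from the existence of
Singer cycles, and every maximum intersecting subset is canonical. The latter
was proved by Meagher and Spiga for $n=2,3$ \cite{MS1,MS2}, and by Spiga for all
$n$ \cite{Spiga}. For $k\ge2$, the best previous result is due to Ernst and
Schmidt \cite{ES}. Assuming that $n$ is sufficiently large in terms of $k$, they
proved the EKR property for $\GL(n,q)$ and the corresponding bound for
cross-intersecting pairs. They also showed that the characteristic function of a
maximum intersecting subset is then a linear combination of those of the
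canonical ones. Their result is a $q$-analogue of a theorem of Ellis
\cite{Ellis} on symmetric groups. (For the different problem in which matrices
must agree on every vector of a subspace, see \cite{EKL,ES}.) The structure of
the extremal sets was left as a conjecture.

\begin{conjecture}[Ernst and Schmidt \cite{ES}]\label{conj}
If $n$ is sufficiently large in terms of $k$, then every maximum intersecting
subset of $\GL(n,q)$ acting on $\Omega_k$ is canonical.
\end{conjecture}

Our main theorem, together with the known case $k=1$, proves this conjecture and
shows that no assumption on $n$ is needed.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $2\le k\le n-2$, and let
$\SL(n,q)\le G\le\GL(n,q)$ act on $\Omega_k$. If $S$ is an intersecting subset
of $G$, then
\begin{enumerate}[{\rm(1)}]
\item $|S|\le|G|/|\Omega_k|$, so that $G$ has the EKR property;
\item equality holds if and only if $S$ is canonical.
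\end{enumerate}
\end{theorem}

Part (1) is a special case of the next result.

\begin{theorem}\label{thm:cross}
Let $G$ and $k$ be as in Theorem~$\ref{thm:main}$. If $S,S'\subseteq G$ are
cross-intersecting, then $|S||S'|\le(|G|/|\Omega_k|)^2$, and equality forces
$S=S'$.
\end{theorem}

The proof of Theorem~\ref{thm:cross} starts from the method used for Suzuki
groups in \cite{LPSX}. There one weights the derangements lying in cyclic tori,
computes the eigenvalues as character sums over a torus with a subgroup removed,
and applies the Delsarte-Hoffman bound. Weighted derangement graphs appear
earlier in \cite{EFP,MST}, and matrices whose characteristic polynomial has an
irreducible factor of large degree are also used in \cite{ES}. We combine an
element of a Singer torus of $\GL(n-i+1,q)$ with a \emph{uniformly distributed}
element of $\GL(i-1,q)$. This distribution detects exactly one nontrivial
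constituent of the permutation character. The weights are therefore explicit,
and the eigenvalues can be controlled for all $n$, $k$ and $q$.

For $k=1$, the extremal sets were found in \cite{MS1,MS2,Spiga} by computing the
rank of a matrix indexed by the derangements. We avoid such a computation by
means of the following symmetry. Let $\M_j$ be the space of complex functions on
$G$ spanned by the characteristic functions of the sets $\{g\in G\mid gU=U'\}$
with $U,U'\in\Omega_j$.

\begin{proposition}\label{prop:sym}
Let $G$ and $k$ be as in Theorem~$\ref{thm:main}$, and let $F\in\M_k$ vanish on
all derangements of $G$ on $\Omega_k$. Then, for all $x,y\in\Omega_1$,
\[\sum_{g\in G,\ gx=y}F(g)=\sum_{g\in G,\ gy=x}F(g).\]
\end{proposition}

We deduce from this that a maximum intersecting subset containing $1$ generates
a reducible group, and Theorem~\ref{thm:main}\,(2) follows quickly.

The collineation groups that are transitive on $k$-subspaces are known, and so
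we obtain the following consequence.

\begin{corollary}\label{cor}
Let $2\le k\le n-2$. Then every subgroup of $\PGaL(n,q)$ which is transitive on
$\Omega_k$ has the EKR property.
\end{corollary}

We do not determine the maximum intersecting subsets of groups that involve
field automorphisms. Our results also suggest a more general question.

\begin{problem}
Which actions of finite groups of Lie type on the cosets of a parabolic subgroup
have the EKR property?
\end{problem}

The rest of the paper has three sections. Section~\ref{sec:weights} constructs
the weights and proves Theorem~\ref{thm:cross}. Section~\ref{sec:sym} is devoted
to Proposition~\ref{prop:sym}. Theorem~\ref{thm:main} and Corollary~\ref{cor}
are proved in Section~\ref{sec:max}.

\section{Weighted derangement graphs of linear groups}\label{sec:weights}

From now on, let $p$ be the characteristic of $\FF_q$, let $\Gamma=\GL(V)$, let
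$\SL(V)\le G\le\Gamma$, and put $\Delta=\det G\le\FF_q^\times$. The actions on
$\Omega_k$ and $\Omega_{n-k}$ have the same permutation character, so we assume
throughout that
\[2\le k\le n/2.\]
Derangements always refer to $\Omega_k$, and a \emph{point} is a member of
$\Omega_1$. We write $[\mathcal P]$ for $1$ or $0$ according as the statement
$\mathcal P$ is true or false.

Let $N_j=|\Omega_j|$ and $N=N_k$. The Gaussian coefficient $N_j$ satisfies
\begin{equation}\label{e:gauss}
N_j\equiv1\pmod q,\qquad
N_j<q^{j(n-j)}\prod_{i\ge1}(1-q^{-i})^{-1}<4q^{j(n-j)}.
\end{equation}
Let $\pi_j$ be the permutation character on $\Omega_j$. Put $\chi_0=1$, and for
$1\le i\le n/2$ put
\[\chi_i=\pi_i-\pi_{i-1},\qquad d_i=\chi_i(1)=N_i-N_{i-1}.\]
For $i,j\le n/2$, both $G$ and $\Gamma$ have $\min(i,j)+1$ orbits on
$\Omega_i\times\Omega_j$. Hence the $\chi_i$ are distinct irreducible characters
of either group. The space $\M_j$ is spanned by the matrix coefficients of the
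permutation module on $\Omega_j$. So for $j\le n/2$ it is the sum of the
isotypic components of $\chi_0,\dots,\chi_j$ in the regular module of $G$, and
\begin{equation}\label{e:chain}
\M_0\subseteq\M_1\subseteq\dots\subseteq\M_{\lfloor n/2\rfloor},\qquad
\M_{n-j}=\M_j.
\end{equation}
Each $\M_j$ is invariant under translations, inversion, and conjugation by
$\Gamma$.

\subsection{Characters and weights}

We identify $z\in\FF_{q^m}^\times$ with the element of $\GL(m,q)$ given by
multiplication by $z$, so that $\det z$ is the norm of $z$. For
$c\in\FF_q^\times$, let
\[T_m(c)=\{z\in\FF_{q^m}\mid \FF_q(z)=\FF_{q^m},\ \det z=c\}.\]
The elements of $T_m(c)$ act irreducibly, and $T_m(c)\ne\emptyset$ for $m\ge2$.
Indeed, $(q^m-1)/(q-1)$ elements have norm $c$. If $m=2$, at most two of them
lie in $\FF_q$. If $m\ge3$, the proper subfields contain fewer than
$q^{\lfloor m/2\rfloor+1}\le q^{m-1}$ elements in total.

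Denote parabolic induction by $\odot$. For a character $\theta$ of
$\FF_q^\times$, write $\hat\theta$ for the character $g\mapsto\theta(\det g)$ of
any general linear group over $\FF_q$. Let $\mathsf s_\lambda$ and $\mathsf p_m$
denote Schur functions and power sums. The following facts come from Green's
theory \cite{Green}; see also \cite[Chapter~IV]{Mac}, and \cite[Section~4]{LRS}
for part (4). The description of $D_\lambda$ follows from
\cite[Corollary~7.21.5]{Stanley}.

\begin{lemma}\label{lem:green}
Let $\theta$ be a character of $\FF_{q^e}^\times$ whose orbit
$\{\theta,\theta^q,\theta^{q^2},\dots\}$ has length $e$, and let $\lambda$ be a
nonempty partition. To this orbit and $\lambda$ there corresponds an irreducible
character $\chi(\theta,\lambda)$ of $\GL(e|\lambda|,q)$, called \emph{primary},
and the following hold.
\begin{enumerate}[{\rm(1)}]
\item The irreducible characters of the groups $\GL(m,q)$ are precisely the
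$\odot$-products of primary characters belonging to distinct orbits. The factors
are unique up to order.
\item Put $\chi^\lambda=\chi(1,\lambda)$, where $e=1$. Then $\chi^{(m)}$ is
trivial, and the $\chi^\lambda$ multiply under $\odot$ as the
$\mathsf s_\lambda$ do. In particular $\chi_i=\chi^{(n-i,i)}$. Moreover
$\chi(\theta,\lambda)=\hat\theta\chi^\lambda$ whenever $e=1$.
\item With $m=e|\lambda|$, the degree of $\chi(\theta,\lambda)$ is
\[D_\lambda(q^e)\prod_{1\le j\le m,\ e\nmid j}(q^j-1),\]
where $D_\lambda$ is a polynomial of degree $\sum_{i<j}\lambda_i\lambda_j$ with
nonnegative integer coefficients.
\item Let $z\in T_m(c)$. An irreducible character of $\GL(m,q)$ vanishes at $z$
unless it is a primary character $\chi(\theta,\lambda)$ with $\lambda$ a hook.
In that case its value is
\[\varepsilon\sum_{j=0}^{e-1}\theta^{q^j}\big(z^{(q^m-1)/(q^e-1)}\big),\]
where the sign $\varepsilon$ depends only on the character. If $e=1$ and
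$\lambda=(m-r,1^r)$, then $\varepsilon=(-1)^r$.
\end{enumerate}
\end{lemma}

\begin{construction}\label{cons}
Let $1\le i\le k$, and put $a=i-1$ and $m=n-a$. Choose $\delta\in\Delta$ and
$b\in\GL(a,q)$ uniformly and independently, and then choose
$z\in T_m(\delta/\det b)$ uniformly. (If $a=0$, then $b$ is absent and
$\det b=1$.) Let $f_i$ be the probability distribution of a uniformly chosen
$\Gamma$-conjugate of the block diagonal matrix $z\oplus b$. Finally, let
\[f=d_1f_1+d_2f_2+\dots+d_kf_k.\]
\end{construction}

Note that $a<k<m$ and $m\ge3$. The matrix $z\oplus b$ has determinant $\delta$,
and each of its invariant subspaces has dimension at most $a$ or at least $m$.
Thus $f_i$ and $f$ are class functions of $\Gamma$ supported on derangements in
$G$. They are clearly invariant under inversion. For a class function $\chi$
write $f_i(\chi)=\sum_gf_i(g)\chi(g)$, and similarly for $f$. For a character
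$\psi$ of $\GL(m,q)$, let $A_\psi(c)$ be the mean value of $\psi$ on $T_m(c)$.

\begin{lemma}\label{lem:values}
Let $i,a,m$ be as in Construction~$\ref{cons}$, and let $\chi$ be an irreducible
character of $\Gamma$. Then $f_i(\chi)=0$ except in the following two cases.
\begin{enumerate}[{\rm(1)}]
\item $\chi=\hat\theta\chi^\lambda$ with $\theta$ trivial on $\Delta$. Here
$f_i(\chi)$ is the coefficient of $\mathsf s_\lambda$ in
$\mathsf p_m\mathsf s_{(a)}$.
\item $\chi=\psi\odot\hat\eta$, where $\psi$ is a primary character of
$\GL(m,q)$ with $e\ge2$, and $\hat\eta$ is a character of $\GL(a,q)$, absent if
$a=0$. Here $|f_i(\chi)|\le\max_c|A_\psi(c)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the unipotent radical of a parabolic subgroup with Levi factor
$\GL(m,q)\times\GL(a,q)$. The characteristic polynomials of $z$ and $b$ are
coprime, so all elements of $(z\oplus b)Q$ are conjugate. Averaging $\chi$ over
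this coset and using Frobenius reciprocity, we get
\[\chi(z\oplus b)=\sum_{\psi,\xi}\langle\chi,\psi\odot\xi\rangle\,\psi(z)\xi(b),\]
where $\psi$ and $\xi$ run over the irreducible characters of $\GL(m,q)$ and
$\GL(a,q)$. Hence
\[f_i(\chi)=\sum_{\psi,\xi}\langle\chi,\psi\odot\xi\rangle\,
\mathbb E_{\delta,b}\big(A_\psi(\delta/\det b)\,\xi(b)\big).\]
By orthogonality and Lemma~\ref{lem:green}\,(4), the expectation is zero unless
$\xi=\hat\eta$ for some $\eta$ and $\psi$ is primary with a hook partition.

If $e\ge2$, then $\psi\odot\xi$ is irreducible and determines $\psi$ and $\xi$.
This gives case (2). If $\psi=\hat\theta\chi^{(m-r,1^r)}$, then
$A_\psi(c)=(-1)^r\theta(c)$. The expectation is then $(-1)^r$ if $\theta$ is
trivial on $\Delta$ and $\xi=\hat\theta$, and it is zero otherwise. Since
$\sum_r(-1)^r\mathsf s_{(m-r,1^r)}=\mathsf p_m$, this gives case (1).
\end{proof}

By the Murnaghan-Nakayama rule,
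\begin{equation}\label{e:MN}
\mathsf p_m\mathsf s_{(a)}=\mathsf s_{(n)}
-\sum_{\alpha\ge a+1}(-1)^r\mathsf s_{(\alpha,a+1,1^r)}
+\sum_{1\le\beta\le a}(-1)^r\mathsf s_{(a,\beta,1^r)},
\end{equation}
where in each term $r\ge0$ is such that the partition has size $n$. In
particular, for $1\le i,j\le k$,
\begin{equation}\label{e:detect}
f_i(\chi_0)=1,\qquad f_i(\chi_j)=-[i=j].
\end{equation}

\subsection{The eigenvalues}

We treat the two cases of Lemma~\ref{lem:values} in turn.

\begin{lemma}\label{lem:unip}
Let $\lambda$ be a partition of $n$ other than $(n),(n-1,1),\dots,(n-k,k)$. Then
$|f(\chi^\lambda)|<\chi^\lambda(1)$.
\end{lemma}

\begin{proof}
Put $c_i=d_i$ for $1\le i\le k$, and $c_i=0$ for $i>k$. By \eqref{e:MN}, we have
$f(\chi^\lambda)=0$ unless $\lambda=(\alpha,\beta,1^r)$ with
$\alpha\ge\beta\ge1$, in which case
\[f(\chi^\lambda)=(-1)^r(c_{\alpha+1}-c_\beta).\]
If $r=0$, then $\alpha\ge\beta>k$ and this is zero. So let $r\ge1$. It suffices
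to show that $c_\beta$ and $c_{\alpha+1}$ are both less than $\chi^\lambda(1)$.

Let $\kappa=\sum_{i<j}\lambda_i\lambda_j$. Then $\chi^\lambda(1)\ge q^\kappa$ by
Lemma~\ref{lem:green}\,(3), whereas $d_i<q^{i(n-i)+2}$ by \eqref{e:gauss}. As
$n\ge4$, we have $(\alpha,r)\ne(1,1)$, and so
\[\kappa=\beta(n-\beta)+\alpha r+\tbinom r2\ge\beta(n-\beta)+2.\]
This deals with $c_\beta$. If $c_{\alpha+1}\ne0$, then $\alpha+1\le n/2$, so that
$r\ge n-2\alpha\ge2$ and
\[\kappa=\alpha(n-\alpha)+\beta r+\tbinom r2
\ge\alpha(n-\alpha)+(n-2\alpha)+1=(\alpha+1)(n-\alpha-1)+2.\]
This deals with $c_{\alpha+1}$.
\end{proof}

\begin{lemma}\label{lem:nonunip}
If $\chi$ is as in Lemma~$\ref{lem:values}\,(2)$ for some $i$, then
$|f(\chi)|<\chi(1)$.
\end{lemma}

\begin{proof}
The character $\chi$ determines $m$ and hence $i$. Thus $f(\chi)=d_if_i(\chi)$,
and $\chi(1)=N_{i-1}\psi(1)$. Put $A=\max_c|A_\psi(c)|$. We need to prove that
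$A<B$, where
\[B=\frac{N_{i-1}\psi(1)}{d_i}=\frac{q^i-1}{q^m-q^i}\,\psi(1).\]
Since $e\ge2$ divides $m$, it divides neither $1$ nor $m-1$. The last fraction
is smallest when $i=1$, so Lemma~\ref{lem:green}\,(3) gives
\begin{equation}\label{e:B}
B\ge\frac{(q-1)^2}{q}\prod_{1<j<m-1,\ e\nmid j}(q^j-1).
\end{equation}

\smallskip\noindent
\emph{Case {\rm(i):} $m\ge5$.} By Lemma~\ref{lem:green}\,(4), $A\le e$. If
$e=2$, then $m\ge6$, and the factor $j=3$ in \eqref{e:B} gives $B\ge7/2>e$. If
$e\ge3$, the factors $j=2$ and $j=m-2$ give $B\ge\frac32(2^{m-2}-1)>m\ge e$.

\smallskip\noindent
\emph{Case {\rm(ii):} $m\in\{3,4\}$.} Each of the $e$ linear characters of
$\FF_{q^m}^\times$ in Lemma~\ref{lem:green}\,(4) is nontrivial on the group of
elements of norm $1$, because $\theta^q\ne\theta$. Its sum over all elements of
norm $c$ is therefore zero. So its sum over $T_m(c)$ is minus its sum over the
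elements of norm $c$ in proper subfields. For $m=3$ these are at most
$\gcd(3,q-1)$ out of $q^2+q+1$ elements. For $m=4$ they are at most
$\gcd(2,q-1)(q+1)$ out of $(q^2+1)(q+1)$. Either proportion is at most $1/5$,
and hence $A\le e/4$.

If $m=3$, then $n=4$, $i=2$ and $e=3$, so $B\ge(q^2-1)^2/q^2>3/4$. If $m=e=4$,
then $B\ge3/2>1$ by \eqref{e:B}. If $m=4$, $e=2$ and $q\ge3$, then
$B\ge4/3>1/2$. There remains $(m,e,q)=(4,2,2)$. Here the subfield sums are
$\sum_{z\in\FF_4^\times}\theta^{2^j}(z^5)=0$, so $A=0$.
\end{proof}

Let $M$ be the real symmetric matrix indexed by $G$ with
$M(g,h)=f(g^{-1}h)$. It is a weighted adjacency matrix of the derangement graph
of $G$.

\begin{lemma}\label{lem:spec}
The matrix $M$ has eigenvalue $N-1$ on the constant functions, and eigenvalue
$-1$ on their orthogonal complement in $\M_k$. All its eigenvalues on
$\M_k^\perp$ have absolute value less than $1$.
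\end{lemma}

\begin{proof}
On the isotypic component of an irreducible character $\varphi$ of $G$, the
matrix $M$ acts as the scalar $f(\varphi)/\varphi(1)$. For
$\varphi=\chi_0,\dots,\chi_k$ the result follows from \eqref{e:detect}, since
$d_1+\dots+d_k=N-1$. For any other $\varphi$, take an irreducible character
$\chi$ of $\Gamma$ whose restriction to $G$ contains $\varphi$. The element
$\sum_gf(g)g$ is central in $\mathbb C\Gamma$, so
$f(\varphi)/\varphi(1)=f(\chi)/\chi(1)$. Also $\chi$ is not of the form
$\hat\theta\chi_i$ with $i\le k$ and $\theta$ trivial on $\Delta$. Now apply
Lemmas~\ref{lem:values}, \ref{lem:unip} and \ref{lem:nonunip}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cross}}
This is the usual Delsarte-Hoffman argument. We may assume that
$\sigma=|S|/|G|$ and $\sigma'=|S'|/|G|$ are positive. Put $u=1_S-\sigma$ and
$u'=1_{S'}-\sigma'$, and use the inner product given by averaging over $G$. Then
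$\|u\|^2=\sigma(1-\sigma)$ and $\|u'\|^2=\sigma'(1-\sigma')$. As $f$ is
supported on derangements, $\langle1_S,M1_{S'}\rangle=0$. By
Lemma~\ref{lem:spec},
\[(N-1)\sigma\sigma'=-\langle u,Mu'\rangle\le\|u\|\,\|Mu'\|\le\|u\|\,\|u'\|.\]
Hence
\[(N-1)\sqrt{\sigma\sigma'}\le\sqrt{(1-\sigma)(1-\sigma')}\le1-\sqrt{\sigma\sigma'},\]
and so $\sqrt{\sigma\sigma'}\le1/N$. Suppose that equality holds. Then
$\sigma=\sigma'$ and $\|Mu'\|=\|u'\|$, so $u'\in\M_k$ and $Mu'=-u'$. It follows
that $\langle u,u'\rangle=\|u\|^2=\|u'\|^2$, whence $S=S'$.
\qed

\medskip
The case of equality yields some further information.

\begin{lemma}\label{lem:classes}
Let $S$ be an intersecting subset of size $|G|/N$. Then $1_S\in\M_k$. Moreover,
for each $s\in S$ and each conjugacy class $C=g^G$,
\[|s^{-1}S\cap C|=|C|\,\pi_k(g)/N.\]
\end{lemma}

\begin{proof}
The first statement has just been proved. Let $\varphi$ be the average of
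$1_{s^{-1}S}$ under conjugation by $G$. It is a class function in $\M_k$ with
mean $1/N$, so $\varphi=\sum_{i=0}^kt_i\chi_i$ with $t_0=1/N$. Since $\varphi$
vanishes on derangements, \eqref{e:detect} gives $0=f_i(\varphi)=t_0-t_i$ for
$1\le i\le k$. Thus $\varphi=\pi_k/N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sym}}\label{sec:sym}

Fix a $2$-subspace $L$ of $V$, and let $R$ be the group of all elements of
$\Gamma$ that fix every vector of $L$. It acts by conjugation on functions on
$G$. Call a function $F$ \emph{even} if $F(g^{-1})=F(g)$ for all $g$, and
\emph{odd} if $F(g^{-1})=-F(g)$ for all $g$. We shall describe the odd
$R$-invariant functions in $\M_k$, and then evaluate them at suitable
derangements.

\subsection{Odd invariant functions}

For $1\le j\le k$ and distinct points $x,y$ of $L$, let
\[\Orb_j(x,y)=\{(U,U')\in\Omega_j\times\Omega_j\mid
U+L=U'+L,\ U\cap L=x,\ U'\cap L=y\}.\]
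These are the pairs $(C\oplus x,C\oplus y)$ with $\dim C=j-1$ and $C\cap L=0$,
so they form a single $R$-orbit. A function $\nu$ on pairs of points of $L$ is
\emph{skew} if $\nu(y,x)=-\nu(x,y)$ for all $x,y$. For such a function, define
\[E_j^\nu(g)=\sum_{x\ne y}\nu(x,y)\,
\big|\{U\in\Omega_j\mid (U,gU)\in\Orb_j(x,y)\}\big|.\]
This is an odd $R$-invariant member of $\M_j$.

The members of $\M_j$ are the functions $F_X(g)=\sum_{U\in\Omega_j}X(U,gU)$,
where $X$ is a matrix indexed by $\Omega_j$. Call $X$ \emph{negligible} if
$F_X\in\M_{j-1}$. If $\dim W<j$ and $\phi$ is any function on $\Omega_j$, then
the matrices
\begin{equation}\label{e:negl}
[W\subseteq U]\,\phi(U')\quad\text{and}\quad\phi(U)\,[W\subseteq U']
\end{equation}
are negligible, because $F_X(g)$ depends only on $gW$ or only on $g^{-1}W$,
respectively.

\begin{lemma}\label{lem:odd}
Let $0\le j\le k$. Every odd $R$-invariant function in $\M_j$ has the form
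$E_1^{\nu_1}+\dots+E_j^{\nu_j}$ with $\nu_1,\dots,\nu_j$ skew.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ holds because an odd constant function
is zero. Let $j\ge1$. After averaging over $R$, we may write the given function
as $F_X$, where $X$ is a linear combination of characteristic functions of
$R$-orbits on $\Omega_j\times\Omega_j$.

Define the \emph{core} of a pair $(U,U')$ to be $(U_0,U_0')$, where
\[U_0=U\cap(U'+L),\qquad U_0'=U'\cap(U+L).\]
Put $Z=(U+L)\cap(U'+L)$, so that $Z=U_0+L=U_0'+L$. If $U=U_0\oplus C$ and
$U'=U_0'\oplus C'$, then the sum $Z+C+C'$ is direct. Hence two pairs in
$\Omega_j\times\Omega_j$ with the same core are related by an element of
$\Gamma$ that is the identity on $Z$. In particular they lie in the same
$R$-orbit.

Let $\Orb$ be an $R$-orbit of pairs with $U+L\ne U'+L$, let $\mathcal C$ be the
set of their cores, and put
\[Y(U,U')=\sum_{(W,W')\in\mathcal C}[W\subseteq U]\,[W'\subseteq U'].\]
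In each term $\dim W<j$ or $\dim W'<j$, so the $R$-invariant matrix $Y$ is
negligible by \eqref{e:negl}. Since $W+L=W'+L$, a term can be nonzero at
$(U,U')$ only if $W\subseteq U_0$ and $W'\subseteq U_0'$. By the previous
paragraph, $Y-1_{\Orb}$ is therefore supported on pairs for which
$\dim U_0+\dim U_0'$ is strictly larger than it is on $\Orb$. By downward
induction on this number, $X$ is the sum of a negligible $R$-invariant matrix
and a linear combination of characteristic functions of orbits with $U+L=U'+L$.

On such an orbit $\dim(U\cap L)=\dim(U'\cap L)$. So either it is some
$\Orb_j(x,y)$, or $U\cap L=U'\cap L$. In the latter case write
$U=(U\cap L)\oplus C$. There is a linear map $\tau\colon C\to L$ with
\[U'=(U\cap L)\oplus\{c+\tau(c)\mid c\in C\}.\]
Any element of $R$ that sends each $c\in C$ to $-c-\tau(c)$ interchanges $U$ and
$U'$. The orbit is thus self-paired, and it contributes an even function.

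Taking odd parts, we obtain $F_X=E_j^{\nu_j}+F'$, where $\nu_j$ is skew and $F'$
is an odd $R$-invariant function in $\M_{j-1}$. The induction hypothesis applies
to $F'$.
\end{proof}

When $n=2k$, these functions satisfy a linear relation.

\begin{lemma}\label{lem:relation}
Let $n=2k$, and let $\nu(x,y)=\phi(x)-\phi(y)$ for some function $\phi$ on the
points of $L$. Then $E_k^\nu\in\M_{k-1}$.
\end{lemma}

\begin{proof}
We may assume that $\sum_x\phi(x)=0$. For any subspace $W$, let $\phi(W)$ be the
sum of $\phi$ over the points of $W\cap L$. Thus $\phi(W)=0$ if $L\subseteq W$.
Define two matrices indexed by $\Omega_k$:
\begin{align*}
X(U,U')&=\sum_{Z\in\Omega_{k+1},\ L\subseteq Z}
[U\subseteq Z]\,[U'\subseteq Z]\,\big(\phi(U)-\phi(U')\big),\\
Y(U,U')&=\sum_{W\in\Omega_{k-1}}\phi(W)\,[W\subseteq U]\,[W+L=U'].
\end{align*}
The function $F_X(g)$ is a sum of terms depending only on $gZ$ or only on
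$g^{-1}Z$. So it lies in $\M_{k+1}$, which equals $\M_{k-1}$ by \eqref{e:chain}.
The matrix $Y$ and its transpose $Y^{\mathsf T}$ are negligible by
\eqref{e:negl}.

Both $X$ and $Y-Y^{\mathsf T}$ vanish at $(U,U')$ unless $U+U'$ is a
$(k+1)$-subspace containing $L$. For such a pair,
\[X(U,U')=\phi(U)-\phi(U'),\qquad Y(U,U')=[L\subseteq U']\,\phi(U).\]
Hence $X-Y+Y^{\mathsf T}$ equals $\phi(x)-\phi(y)$ on each $\Orb_k(x,y)$ and is
zero elsewhere. Therefore $E_k^\nu=F_{X-Y+Y^{\mathsf T}}\in\M_{k-1}$.
\end{proof}

\subsection{Values at derangements}

Call $g\in G$ \emph{$j$-free} if $L+gL+\dots+g^{j-1}L$ has dimension $2j$.

\begin{lemma}\label{lem:growth}
Let $g$ be $j$-free, and suppose that $(U,gU)\in\Orb_i(x,y)$ with $i\le j$. Put
$U^{(r)}=U+gU+\dots+g^rU$. Then $i=j$, and for $1\le r\le j$ the space $U^{(r)}$
has dimension $j+r$ and contains $L+gL+\dots+g^{r-1}L$. In particular,
$E_i^\nu(g)=0$ for all $i<j$ and all skew $\nu$.
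\end{lemma}

\begin{proof}
The space $U+gU=U+L$ has dimension $i+1$ and contains $L$. This gives the stated
inclusion, and it shows that $\dim U^{(r+1)}\le\dim U^{(r)}+1$ for all $r\ge0$.
Hence $2j\le\dim U^{(j)}\le i+j$. So $i=j$, and the dimension grows by exactly
$1$ at each of the first $j$ steps.
\end{proof}

\begin{lemma}\label{lem:low}
Let $1\le j\le k$ with $2j<n$, and let $x,y$ be distinct points of $L$. There is
a $j$-free derangement $g\in\SL(V)$ such that $E_j^\nu(g)=\nu(x,y)$ for all skew
$\nu$.
\end{lemma}

\begin{proof}
Take an irreducible element $g\in\SL(V)$ and a vector $v\ne0$, so that
$v,gv,\dots,g^{n-1}v$ is a basis of $V$. After conjugating in $\Gamma$, we may
assume that $x=\langle v\rangle$ and $y=\langle g^jv\rangle$. Then $g$ is a
$j$-free derangement, and $U_*=\langle v,gv,\dots,g^{j-1}v\rangle$ satisfies
$(U_*,gU_*)\in\Orb_j(x,y)$.

Suppose that $(U,gU)\in\Orb_j(x',y')$ for some $x',y'$. By
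Lemma~\ref{lem:growth}, $U^{(j)}=\langle v,gv,\dots,g^{2j-1}v\rangle$. So each
nonzero $u\in U$ equals $w(g)v$ for a polynomial $w$ of some degree $r<2j$. If
$r\ge j$, then $g^{2j-r}u$ lies in $U^{(j)}$ but involves the basis vector
$g^{2j}v$, which is impossible. Thus $U=U_*$, and the result follows.
\end{proof}

For the remaining case $j=k=n/2$, we need polynomials with two prescribed
coefficients.

\begin{lemma}\label{lem:poly}
For each $\tau\in\FF_q$ there is a monic polynomial in $\FF_q[t]$ of degree $2k$
which has constant term $1$, has coefficient $\tau$ at $t^k$, and has no divisor
of degree $k$.
\end{lemma}

\begin{proof}
There are $q^{2k-2}$ monic polynomials of degree $2k$ with these two
coefficients. Let $u=\sum u_it^i$ and $v=\sum v_it^i$ be monic of degree $k$.
Then $uv$ is one of these polynomials exactly when
\[u_0v_0=1\quad\text{and}\quad\sum_{i=1}^{k-1}u_iv_{k-i}=\tau-u_0-u_0^{-1}.\]
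For fixed $u_0$, the second equation has $q^{2k-3}-q^{k-2}$ solutions if its
right side is nonzero, and $q^{k-1}$ more if it is zero. The right side is zero
for at most two values of $u_0$. Also, at most $2q^{k-1}$ solutions have $u=v$.
So the number of unordered pairs $\{u,v\}$ is at most
\[\tfrac12\big((q-1)(q^{2k-3}-q^{k-2})+4q^{k-1}\big).\]
This is less than $q^{2k-2}$ provided that $3q+1<(q+1)q^{k-1}$, which holds
unless $q=k=2$. In that case, use the irreducible polynomials $t^4+t+1$ and
$t^4+t^3+t^2+t+1$.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $n=2k$, and let $h\in\SL(L)$ be non-scalar. There is a $k$-free derangement
$g\in\SL(V)$ such that $E_k^\nu(g)=\sum_x\nu(x,hx)$ for all skew $\nu$, where
$x$ runs over the points of $L$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:poly} with $\tau=\tr\,h$, and write the resulting
polynomial as $t^ku(t)+w(t)$ with $\deg w<k$. Put
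\[B(t)=\begin{pmatrix}t^k&-w(t)\\1&u(t)\end{pmatrix}
=t^kI+t^{k-1}B_{k-1}+\dots+B_0,\qquad
B_0=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix}.\]
Choose a basis of $L$ in which $h=B_0$. Identify $V$ with
$\FF_q[t]^2/B(t)\FF_q[t]^2$ in such a way that $L=\FF_q^2$ consists of the
constant vectors, and let $g$ be multiplication by $t$. Its characteristic
polynomial is $\det B(t)=t^ku(t)+w(t)$, so $g$ is a derangement of determinant
$1$. Also $V=L\oplus gL\oplus\dots\oplus g^{k-1}L$, so $g$ is $k$-free.

Define $\ell\colon V\to L$ by $\ell(\sum_{r<k}g^rc_r)=c_{k-1}$, where
$c_r\in L$. For $c\in L$ we have $g^kc+g^{k-1}B_{k-1}c+\dots+B_0c=0$. Therefore
\begin{equation}\label{e:top}
\ell(g^{-1}hc)=-c,\qquad\ell(g^rc)=0\ \ (0\le r\le k-2),\qquad\ell(g^{k-1}c)=c.
\end{equation}
For a point $x$ of $L$, consider the hyperplane $H_x=\ell^{-1}(x)$, and put
\[U_x=\bigcap_{r=0}^{k-1}g^{-r}H_x,\qquad Z_x=\bigcap_{r=0}^{k-2}g^{-r}H_x.\]
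For $0\le r\le k-1$, the hyperplane $g^{-r}H_x$ contains $g^iL$ when
$0\le i<k-1-r$, but not when $i=k-1-r$. So these $k$ hyperplanes are
independent, and $\dim U_x=k$, $\dim Z_x=k+1$. By \eqref{e:top}, $U_x\cap L=x$
and $gU_x\cap L=hx$. The space $Z_x$ contains $U_x$, $gU_x$ and $L$, whence
$U_x+L=gU_x+L$. Thus $(U_x,gU_x)\in\Orb_k(x,hx)$ whenever $hx\ne x$.

Conversely, suppose that $(U,gU)\in\Orb_k(x',y')$ for some $x',y'$. By
Lemma~\ref{lem:growth}, $U^{(k-1)}$ is a hyperplane containing $\ker\ell$, so it
equals $H_x$ for some $x$. Then $U\subseteq U_x$, and so $U=U_x$. Since
$\nu(x,x)=0$, the formula follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:sym}}
We may assume that the two given points are distinct, and we take $L$ to be
their span. Let $F^*$ be the average of the function $g\mapsto F(g)-F(g^{-1})$
under conjugation by $R$. For points $x,y$ of $L$, the set $\{g\in G\mid gx=y\}$
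is invariant under this conjugation, so
\[\sum_{gx=y}F^*(g)=\sum_{gx=y}F(g)-\sum_{gy=x}F(g).\]
It is therefore enough to prove that $F^*=0$.

The function $F^*$ lies in $\M_k$, is odd and $R$-invariant, and vanishes on
derangements. Suppose that $F^*\ne0$, and let $j\ge1$ be minimal such that
$F^*\in\M_j$. By Lemma~\ref{lem:odd},
\[F^*=E_1^{\nu_1}+\dots+E_j^{\nu_j},\qquad\text{where } E_j^{\nu_j}\notin\M_{j-1}.\]
Put $\nu=\nu_j$. By Lemma~\ref{lem:growth}, $E_j^\nu$ vanishes at every $j$-free
derangement. If $2j<n$, then Lemma~\ref{lem:low} gives $\nu=0$, a contradiction.

Thus $j=k=n/2$. By Lemma~\ref{lem:middle}, $\sum_{x'}\nu(x',hx')=0$ for all
non-scalar $h\in\SL(L)$, and this holds trivially for scalar $h$. Fix points
$x,y$ of $L$, and average the identity over all $h$ with $hx=y$. As $\SL(L)$ is
$2$-transitive on the $q+1$ points of $L$, we get
\[0=q\,\nu(x,y)+\sum_{x'\ne x,\ y'\ne y}\nu(x',y')
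=(q+1)\nu(x,y)-\phi(x)+\phi(y),\]
where $\phi(x)=\sum_{y'}\nu(x,y')$. Now Lemma~\ref{lem:relation} gives
$E_k^\nu\in\M_{k-1}$, which is again a contradiction.
\qed

\section{Maximum intersecting subsets of linear groups}\label{sec:max}

In the next two lemmas, $S$ is an intersecting subset of $G$ with $|S|=|G|/N$
and $1\in S$, and $K=\langle S\rangle$. The second half of the first proof is a
classical argument on transvections.

\begin{lemma}\label{lem:K}
Either $K$ fixes a nonzero proper subspace of $V$, or $K\ge\SL(V)$.
\end{lemma}

\begin{proof}
If an irreducible representation $\rho$ of $G$ has a nonzero $K$-fixed vector,
then $\sum_{s\in S}\rho(s)\ne0$. Since $1_S\in\M_k$, the character of $\rho$ is
then one of the real characters $\chi_0,\dots,\chi_k$. So the permutation
character of $G$ on the cosets of $K$ has the form $1+\sum_{i=1}^km_i\chi_i$.
Each $d_i$ is divisible by $p$, by \eqref{e:gauss}. Hence
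$|G:K|\equiv1\pmod p$, and $K$ contains a Sylow $p$-subgroup of $G$, that is, a
full unitriangular group.

In particular, $K$ contains all transvections with a certain point as centre.
The same then holds for every point in its $K$-orbit $O$. If $x,y\in O$ are
distinct, the transvections with centre $x$ move $y$ to every point of $x+y$
other than $x$. Thus $O$ is the set of points of a nonzero $K$-invariant
subspace. If this subspace is $V$, then $K$ contains all transvections, and so
$K\ge\SL(V)$.
\end{proof}

\begin{lemma}\label{lem:proper}
The group $K$ does not contain $\SL(V)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the orthogonal representation of $G$ on the real functions on
$\Omega_1$ with sum zero. It affords $\chi_1$, and its kernel consists of
scalars. Put
\[P=\frac1{|S|}\sum_{s\in S}\rho(s).\]
For $s\in S$, the function $1_{s^{-1}S}$ lies in $\M_k$ and vanishes on
derangements. By Proposition~\ref{prop:sym}, the permutation matrices of the
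elements of $s^{-1}S$ on $\Omega_1$ have a symmetric sum. So $\rho(s)^{-1}P$ is
self-adjoint. Taking $s=1$ shows that $P$ is self-adjoint, and therefore
\begin{equation}\label{e:invert}
P\rho(s)=\rho(s)^{-1}P\qquad\text{for all }s\in S.
\end{equation}
Consequently $P^2$ commutes with $\rho(K)$. By Lemma~\ref{lem:classes},
$\tr(\rho(s)^{-1}P)=\langle\pi_k,\chi_1\rangle=1$ for all $s\in S$. Taking $s=1$
gives $\tr\,P=1$, and averaging over $s$ gives $\tr\,P^2=1$.

Suppose that $K\ge\SL(V)$. Then $\rho$ is absolutely irreducible on $K$, so
$P^2=d_1^{-1}I$. Thus $P$ is invertible, with eigenvalues $\pm d_1^{-1/2}$.
Since $\tr\,P=1$, the number $d_1=q(1+q+\dots+q^{n-2})$ is a square. Hence $q$
is a square, and $q\ge4$.

Let $C$ be a conjugacy class of $G$ consisting of unipotent elements with a
single Jordan block. Such an element fixes exactly one $k$-subspace. By
Lemma~\ref{lem:classes}, there are $|S||C|/N$ pairs $(s,s')\in S\times S$ with
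$s^{-1}s'\in C$. On the other hand, fix $u\in C$. If $s^{-1}s'=u$, then
\eqref{e:invert} gives
\[P\rho(u)P^{-1}=\rho(s)\rho(s')^{-1}=\rho(su^{-1}s^{-1}).\]
A unipotent element is determined by its image under $\rho$. So $u$ determines
$su^{-1}s^{-1}$, and there are at most $|C_G(u)|$ choices for $s$. It follows
that $|S||C|/N\le|C||C_G(u)|=|G|$, that is, $|C|\le N^2$.

However, $|C_G(u)|<q^n$ and
$|G|\ge q^{n^2-1}\prod_{j=2}^n(1-q^{-j})>\frac12q^{n^2-1}$. With
\eqref{e:gauss}, this yields
\[\tfrac12q^{n^2-n-1}<|C|\le N^2<16\,q^{n^2/2}.\]
So $q^{n^2/2-n-1}<32$, which is false for $q\ge4$ and $n\ge4$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Part (1) is Theorem~\ref{thm:cross} with $S'=S$, and the canonical subsets
attain the bound. Conversely, let $|S|=|G|/N$. Left translation preserves both
intersecting and canonical subsets, so we may assume that $1\in S$. By
Lemmas~\ref{lem:K} and \ref{lem:proper}, $S$ lies in the stabilizer $G_W$ of a
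nonzero proper subspace $W$.

Take $z_1\in T_k(1)$ and $z_2\in T_{n-k}(1)$. The element $z_1\oplus z_2$ of $G$
fixes a $k$-subspace, so $S$ contains a conjugate of it by
Lemma~\ref{lem:classes}. Its two composition factors on $V$ have dimensions $k$
and $n-k$, and hence $\dim W\in\{k,n-k\}$. Therefore $|G_W|=|G|/N=|S|$, and
$S=G_W$.
\qed

\subsection*{Proof of Corollary~\ref{cor}}
Let $H\le\PGaL(n,q)$ be transitive on $\Omega_k$. The permutation module on
$\Omega_2$ embeds in that on $\Omega_k$ by the inclusion map, so $H$ is
transitive on $\Omega_2$. By a theorem of Kantor \cite{Kantor}, a subgroup of
$\PGaL(n,q)$ with $n\ge4$ that is transitive on $\Omega_2$ is $2$-transitive on
points, unless $(n,q)=(5,2)$ and its order is $155$. In the exceptional case $H$
is regular on $\Omega_k$, and there is nothing to prove. By a theorem of Cameron
and Kantor \cite{CK}, a subgroup of $\PGaL(n,q)$ with $n\ge3$ that is
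$2$-transitive on points either contains $\PSL(n,q)$ or is
$\mathrm A_7<\PSL(4,2)$.

Suppose that $H\ge\PSL(n,q)$. By Theorem~\ref{thm:main} for $\SL(n,q)$, an
intersecting subset of $H$ has at most $|\PSL(n,q)|/N$ elements in each coset of
$\PSL(n,q)$. So it has at most $|H|/N$ elements. Finally, the action of
$\mathrm A_7$ on the $35$ members of $\Omega_2$ is equivalent to its action on
the $3$-subsets of a $7$-set. This action has the EKR property, as Behajaina,
Maleki and Razafimahatratra \cite{BMR} proved for $\mathrm A_m$ on $3$-subsets
for every $m\ge7$.
\qed

\end{document}
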